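\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ub}{\bar u}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The Euler limit of second grade fluids]{The Euler limit of no-slip second grade fluids with independent viscosity and elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

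\begin{abstract}
We study the limit $\al,\nu\to0$ for a second grade fluid with Dirichlet boundary conditions in a bounded analytic domain of dimension two or three. No relation between $\al$ and $\nu$ is assumed. For smooth data which are analytic near the boundary, we prove that the solutions exist on a time interval independent of both parameters and converge in $L^2$ to the solution of the Euler equations, at the optimal rate $(\al+\nu)^{1/4}$. We also justify, in the uniform norm, the boundary layer equations of second grade fluids.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ of an incompressible fluid of second grade obeys the system
\begin{equation}\label{sg}
\pa_t(u-\al\Delta u)-\nu\Delta u+u\cdot\nabla(u-\al\Delta u)+\sum_j(u-\al\Delta u)_j\nabla u_j=-\nabla p,\qquad\dive u=0.
\end{equation}
Here $\al>0$ is an elastic modulus and $\nu\geq0$ is the viscosity. We work in a bounded domain $\Om\subset\R^d$, $d=2,3$, with the conditions
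\begin{equation}\label{bc}
u|_{\pa\Om}=0,\qquad u|_{t=0}=u_0.
\end{equation}
We refer to \cite{DF} for the model. For $H^3$ data there is a unique $H^3$ solution, global if $d=2$ and local if $d=3$, see \cite{CO,CG}. Setting $\al=\nu=0$ gives the Euler equations
\begin{equation}\label{euler}
\pa_t\ub+\ub\cdot\nabla\ub=-\nabla\bar p,\qquad\dive\ub=0,\qquad\ub\text{ tangent to }\pa\Om,\qquad\ub|_{t=0}=\ub_0.
\end{equation}
The question is whether $u$ converges to $\ub$ as $(\al,\nu)\to(0,0)$, whatever the relative size of the two parameters.

The limit is well understood without boundaries, see \cite{LT,BILN1}. For Navier boundary conditions, convergence with independent parameters was proved in \cite{BILN1}. When $d=3$ that result presupposes a uniform time of existence, which was obtained in \cite{BILN2} for $\nu=O(\al)$.

Dirichlet conditions create a boundary layer of amplitude one, and much less is known. In dimension two, Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ1,LNTZ2} proved convergence for $\nu=O(\al)$ (our $\al$ is their $\al^2$). In the regimes $\al\ll\nu=O(\al^{3/5})$ and $\al=O(\nu^3)$ they showed that convergence is equivalent to a criterion of Kato type, and they left the region in between without any result. Convergence is also known for weak solutions when $\nu$ is slightly smaller than $\al$ \cite{BI}, outside an obstacle when $\nu=o(\al^{2/3})$ \cite{YZ}, and for radial flows \cite{SZ}, whose dynamics is linear.

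In dimension three one must also bound the lifespan from below. Busuioc \cite{Bus} did so for $\al\to0$ and $\nu$ fixed, with a time of order $\nu^3$ for large data. Tahraoui \cite{Tah} recently proved that measure-valued solutions of \eqref{sg} converge, along subsequences, to measure-valued solutions of \eqref{euler} when $\al$ vanishes faster than $\nu$. A uniform lifespan for $\nu=0$ is stated in the preprint \cite{Zang}. The proof there uses a uniform $H^m$ bound for $(1+\al A)^{-1}f$, where $A$ is the Stokes operator and $f$ is merely tangent to the boundary. Such a bound would force $f$ to vanish on $\pa\Om$.

Since $\al$ may be arbitrarily small compared with $\nu$, the problem with independent parameters contains the inviscid limit for the no-slip Navier-Stokes equations. Without symmetry or structural assumptions, that limit has been established for short times and for data which are analytic \cite{SC,WWZ}, or at least analytic near the boundary \cite{Mae,KVW,FW,BNNT}. This is therefore the natural class in which to ask the question.

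We answer it positively in this class, in dimensions two and three and for curved boundaries. We also describe the boundary layer. It has thickness $\sqrt{\al+\nu}$ and solves equations of the type derived formally by Beard and Walters \cite{BW} and by Rajagopal, Gupta and Wineman \cite{RGW}. To our knowledge these equations had not been justified.

The proof rests on two observations. First, modulo a gradient, the elastic terms of \eqref{sg} are transport terms and Jacobians. As a result, the whole nonlinearity loses a single conormal derivative with respect to the norm $\|u\|_{L^2}+\al\|u\|_{H^2}$. Second, the linear part of \eqref{sg} is a function of the Stokes operator, which diffuses low frequencies and damps high frequencies at the rate $\nu/\al$. One resolvent estimate in conormal analytic norms controls it for all $\al$ and $\nu$ at once.

Several tools come from earlier work. The corrector is that of Kato \cite{Kato}. Conormal norms were used for inviscid limits in \cite{MR,WWZ}, and analytic tangential fields for the Stokes system in \cite{CKV}. Coupling an analytic norm near the wall with a Sobolev norm inside is an idea of \cite{KVW}, and the lost derivative is recovered by a Cauchy-Kowalevski argument as in \cite{Caf,SC}. The final $H^3$ bound follows \cite{Bus}.

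Section 2 contains the statements. The linear and bilinear estimates are proved in Section 3, and an approximate solution is built in Section 4. The two theorems are proved in Sections 5 and 6.

\section{Statement of the results}

Throughout the paper $\pa\Om$ is real analytic, $\al>0$, $\nu\geq0$ and
\[
\ep=\sqrt\al,\qquad\de=\sqrt{\al+\nu}\leq1.
\]
We fix $\ub_0\in C^\infty(\overline\Om)$ divergence free, tangent to the boundary and real analytic in a neighborhood of $\pa\Om$. By \cite{EM}, \eqref{euler} has a solution $\ub\in C^\infty([0,T_0]\times\overline\Om)$ for some $T_0>0$.

Let $z$ be the distance to $\pa\Om$, $N=\nabla z$ and $\Om_\rho=\{x\in\Om:z<\rho\}$. We choose $r_0\leq1$ such that $x=y+zN(y)$, $y\in\pa\Om$, defines analytic coordinates $(y,z)$ for $|z|\leq2r_0$. In $\Om_{r_0}$ we set $Z_0=z\pa_z$, and we let $Z_1,\dots,Z_d$ be the projections of the canonical basis on the tangent space of $\pa\Om$, acting on the variable $y$. We extend these fields smoothly to $\overline\Om$. We then add finitely many smooth fields vanishing on $\Om_{r_0}$, so that the family $(Z_i)$ spans $\R^d$ at each point of $\Om$. The tensor of all derivatives $Z_{i_1}\cdots Z_{i_k}f$ is denoted by $Z^kf$, and tensors carry the Euclidean norm.

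Fix $K>0$ and $r_1\in(0,r_0]$. We call $u_0\in H^3(\Om)$ \emph{admissible} if it is divergence free, vanishes on $\pa\Om$, and if $g_0=u_0-\ub_0$ satisfies, for $j=0,1,2$ and all $k\geq0$,
\begin{equation}\label{adm}
\de^j\|Z^k\nabla^jg_0\|_{L^2(\Om_{r_1})}\leq K^{k+1}k!\,\de^{\frac12},\qquad\|g_0\|_{H^{16}(\Om\setminus\Om_{r_1/2})}\leq K\de^{\frac12}.
\end{equation}
If $\ub_0$ vanishes on the boundary, one may simply take $u_0=\ub_0$. For a general $\ub_0$, formula \eqref{corr} below provides admissible data $u_0=\ub_0-b(0)$, with $K$ and $r_1$ independent of $\de$.

\begin{theorem}\label{main}
There exist $T>0$ and $C$, depending only on $\Om$, $\ub_0$, $K$ and $r_1$, with the following property. For all $\al$ and $\nu$ as above and every admissible $u_0$, problem \eqref{sg}-\eqref{bc} has a unique solution $u\in L^\infty(0,T;H^3(\Om))$. For $t\in[0,T]$ it satisfies
\begin{gather}
\|u(t)\|_{L^\infty}+(\al+\nu)^{\frac14}\|\nabla u(t)\|_{L^2}\leq C,\label{unif}\\
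C^{-1}(\al+\nu)^{\frac14}\|\ub(t)\|^2_{L^2(\pa\Om)}\leq\|u(t)-\ub(t)\|_{L^2}\leq C(\al+\nu)^{\frac14}.\label{rate}
\end{gather}
\end{theorem}

The data are not assumed to be small, and the $\al$-Euler equations $\nu=0$ are included. The lower bound shows that the rate is optimal whenever the Euler flow slips along the wall. By interpolation we get the following consequence.

\begin{corollary}
As $(\al,\nu)\to(0,0)$ in an arbitrary manner, $u\to\ub$ in $L^\infty(0,T;L^p)$ for every $p<\infty$, and $\nu\int_0^T\|\nabla u\|_{L^2}^2\,dt\leq C\sqrt\nu\to0$.
\end{corollary}

The time $T$ may be short. When $d=2$ and $\nu=O(\al)$, the convergence result of \cite{LNTZ2} needs less regularity and holds for all times. The point here is that no regime is excluded.

The ratio of the parameters does affect the boundary layer. Let $\beta\in[0,1]$. The unknown is a field $V(t,y,\zeta)\in\R^d$, with $y\in\pa\Om$ and $\zeta>0$, which is tangent to $\pa\Om$ at $y$. With $V^\beta=V-\beta\pa_\zeta^2V$, the boundary layer equations are
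\begin{equation}\label{bl}
\begin{gathered}
\begin{aligned}
\pa_tV^\beta&+(V\cdot\nabla_yV^\beta)_{\rm tan}+w\,\pa_\zeta V^\beta-(1-\beta)\pa_\zeta^2V\\
&-\beta\sum_j\bigl(\pa_\zeta^2V_j\nabla_yV_j-\pa_\zeta V_j\nabla_y\pa_\zeta V_j\bigr)=-\nabla_y\bar p|_{\pa\Om},
\end{aligned}\\
w=-\int_0^\zeta\dive_yV\,d\zeta',\qquad V|_{\zeta=0}=0,\qquad V|_{\zeta=\infty}=\ub|_{\pa\Om}.
\end{gathered}
\end{equation}
For $\beta=0$ this is Prandtl's system. On functions of $(y,\zeta)$, $Z_0$ stands for $\zeta\pa_\zeta$.

\begin{theorem}\label{layer}
Consider a sequence of solutions from Theorem \ref{main} such that $\de\to0$, $\al/\de^2\to\beta$ and $(u_0-\ub_0)(y,\de\zeta)\to U_0(y,\zeta)$ pointwise. Then $u\to\ub$ uniformly on $[0,T]\times(\Om\setminus\Om_{r_0})$ and
\[
\sup_{[0,T]\times\Om_{r_0}}\bigl|u(t,x)-\ub(t,x)-U(t,y,z/\de)\bigr|\to0.
\]
Here $U\in C([0,T];L^2(\pa\Om\times\R_+))$ is the only field such that $U(0)=U_0$, $V=\ub|_{\pa\Om}+U$ solves \eqref{bl} and, for some $C$ and all $k$,
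\begin{equation}\label{class}
\sup_{[0,T]}\|Z^k(U,\pa_\zeta U,\beta\pa_\zeta^2U)\|_{L^2}\leq C^{k+1}k!.
\end{equation}
\end{theorem}

For the two choices of data mentioned above, the hypothesis holds with $U_0=0$ and $U_0=(\zeta-1)e^{-\zeta}\ub_0(y)$ respectively.

\section{Estimates in analytic norms}

We write $\PP$ for the Leray projector, $A=-\PP\Delta$ for the Stokes operator with Dirichlet conditions, and
\[
J^nf=(f,\nabla f,\dots,\nabla^nf),\qquad\D f=(f,\ep\nabla f,\ep^2\nabla^2f).
\]

\subsection*{The norms.}
Let $0<\rho\leq r_0$ and $0<\eta\leq\eta_0$, where $\eta_0=\eta_0(\Om)$ is small. The index $m$ will always be an integer between $5$ and $14$. We set
\[
\theta_n=\begin{cases}1&\text{if }n\leq0,\\(\rho-z)_+^{n+5}&\text{if }n\geq1,\end{cases}
\qquad W_k=W_k^m=\frac{\eta^k(k+1)^m}{k!}\,\theta_{k-m},
\]
and
\[
[f]_m=\Bigl(\sum_{k\geq0}W_k^2|Z^kf|^2\Bigr)^{\frac12},\qquad\|f\|_m=\|f\|_{m,\rho}=\bigl\|[f]_m\bigr\|_{L^2(\Om)}.
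\]
Thus $[f]_m$ is a function on $\Om$. The norm increases with $m$ and $\rho$. It measures conormal analyticity in $\Om_\rho$ and $H^m$ regularity elsewhere. Unless stated otherwise, no constant depends on $\al$, $\nu$ or $\rho$. In this section $C$ does not depend on $\eta$ either, while the constant implicit in $\ls$ may depend on a lower bound for $\eta$.

Since $\theta_n$ is non-increasing in $n$, direct computation gives, for $1\leq l\leq k$ and $1\leq i\leq6$,
\begin{equation}\label{W}
\frac{k!}{(k-l)!}W_k\leq(C\eta)^lW_{k-l},\qquad|\nabla^iW_k|\leq C\eta^iW_{k-i},\qquad\eta W_k^m\leq W_{k+1}^{m+1}\leq C\eta W_k^m.
\end{equation}
The second bound is needed only for $k>m$, since $W_k$ is constant otherwise.

By a \emph{coefficient} we mean a smooth scalar or matrix function on $\overline\Om$ which is analytic on $\overline{\Om_{r_0}}$. Only finitely many will occur. If $c$ and $M_i$ are coefficients and $L_i=Z_i+M_i$, Cauchy's inequalities on $k$ nested complex neighborhoods give
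\begin{equation}\label{coef}
|L^kc|\leq C^{k+1}k!
\end{equation}
on $\Om_{r_0}$. For $k\leq m$ this holds on all of $\Om$, so it holds wherever $W_k\neq0$. In particular $[c]_m\leq C$.

\begin{lemma}\label{prod}
If $5\leq m'\leq m\leq2m'$, then $[fg]_m\leq C([f]_{m'}[g]_m+[f]_m[g]_{m'})$.
\end{lemma}
\begin{proof}
Let $k=j+l$ with $j\leq l$. We claim that $\theta_{k-m}\leq\theta_{j-m'}\theta_{l-m}$. If $j\leq m'$, this is monotonicity. If $j>m'$ and $l\leq m$, it is again monotonicity, because $l\geq j>m-m'$. In the remaining case the exponent on the right is $k-m+10-m'\leq k-m+5$. Hence
\[
\tbinom kjW_k^m\leq C(j+1)^{-m'}W_j^{m'}W_l^m.
\]
We conclude by Leibniz's rule and the inclusion $\ell^1*\ell^2\subset\ell^2$.
\end{proof}

In particular, multiplication by a coefficient is bounded for $[\,\cdot\,]_m$, and by \eqref{W}
\begin{equation}\label{shift}
[Zf]_m\ls[f]_{m+1}\ls[J^1f]_m.
\end{equation}

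\subsection*{Commutator estimates.}
We denote by $O_k(f)$ any quantity bounded pointwise by $\sum_{l=1}^k(C\eta)^lW_{k-l}|Z^{k-l}f|$. For every $k_0$,
\begin{equation}\label{small}
\sum_{k\leq k_0}|O_k(f)|^2\leq C\eta^2\sum_{k<k_0}W_k^2|Z^kf|^2.
\end{equation}
To preserve the divergence free condition we use the operators
\[
\LL_iu=Z_i\cdot\nabla u-u\cdot\nabla Z_i+(\dive Z_i)u.
\]
If $\dive u=0$, then $\LL_iu=\sum_l\pa_l(Z_{i,l}u-u_lZ_i)$ is the divergence of a skew-symmetric matrix, so it is divergence free. For such $u$ we set $\tilde u_0=u$. For $k\geq1$ we let $\tilde u_k$ be the family of vector fields
\[
\sum_l\pa_l\bigl(W_k(Z_{i,l}h-h_lZ_i)\bigr)=W_k\LL_ih+(Z_iW_k)h-(h\cdot\nabla W_k)Z_i,
\]
where $h$ runs through the fields $\LL_{i_2}\cdots\LL_{i_k}u$. They are divergence free. They are tangent to $\pa\Om$ if $u$ is, and they vanish on $\pa\Om$ if $u$ does.

\begin{lemma}\label{comm}
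Let $n\leq5$ and $L_i=Z_i+M_i$, where the $M_i$ are coefficients. Then
\[
J^n(W_kL^kf)=W_kZ^kJ^nf+O_k(J^nf),\qquad J^n\tilde u_k=W_kZ^kJ^nu+O_k(J^nu),
\]
and $\nabla(W_kZ^kp)=W_kZ^k\nabla p+O_k(\nabla p)$.
\end{lemma}
\begin{proof}
For a matrix function $G$ we have $L_i(Gf)=(L_iG)f+GZ_if$. We iterate this identity starting from $G={\rm Id}$ and use \eqref{coef}. Wherever $W_k\neq0$ we obtain
\[
|L^kf-Z^kf|\leq\sum_{l=1}^k\tbinom klC^ll!\,|Z^{k-l}f|.
\]
By \eqref{W}, this is the first assertion for $n=0$.

Next, $J^nL_i=L_i'J^n$ for operators $L_i'$ of the same type. Therefore $W_kJ^nL^kf=W_kZ^kJ^nf+O_k(J^nf)$. The other terms of $J^n(W_kL^kf)$ have $i\geq1$ derivatives on the weight, and are bounded by
\[
C|\nabla^iW_k|\,|J^{n-i}L^kf|\leq C\eta^iW_{k-i}|J^nL^{k-i}f|=O_k(J^nf).
\]
For $\tilde u_k$ the corresponding terms are bounded, with $1\leq i\leq n+1$, by
\[
C|\nabla^iW_k|\,|J^{n+1-i}\LL^{k-1}u|\leq C\eta^iW_{k-i}|J^n\LL^{k-i}u|=O_k(J^nu).
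\]
The last assertion follows in the same way from $\nabla Z_ip=(Z_i+\nabla Z_i)\nabla p$ and $|Z^kp|\leq C|\nabla Z^{k-1}p|$.
\end{proof}

\subsection*{Linear estimates.}
Let $\Sigma=\{\lambda\in\mathbb C:|\arg\lambda|\leq3\pi/4\}\cup\{0\}$.

\begin{lemma}\label{stokes}
Let $\lambda\in\Sigma$ and $\|f\|_m<\infty$. The solution of $\lambda u-\Delta u+\nabla p=f$, $\dive u=0$, $u|_{\pa\Om}=0$ satisfies
\[
|\lambda|\|u\|_m+|\lambda|^{\frac12}\|J^1u\|_m+\|J^2u\|_m+\|\nabla p\|_m\leq C\|f\|_m.
\]
\end{lemma}
\begin{proof}
With $L^2$ norms the estimate is classical, since $A$ is positive and self-adjoint and $\|u\|_{H^2}\leq C\|Au\|_{L^2}$, see \cite{Tem}. By interior regularity, $u\in H^{m+2}_{loc}(\Om)$, $p\in H^{m+1}_{loc}(\Om)$, and both are smooth in $\Om_\rho$. By monotone convergence it is enough to prove the estimate for every smaller $\rho$. The interior computations are then justified, and Lemma \ref{comm} gives
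\[
\lambda\tilde u_k-\Delta\tilde u_k+\nabla(W_kZ^kp)=W_kZ^kf+\lambda O_k(u)+O_k(J^2u)+O_k(\nabla p).
\]
Suppose that $W_jZ^j(J^2u,\nabla p)\in L^2$ for $j<k$. Then the right-hand side is in $L^2$, and $\tilde u_k$ is divergence free and belongs to $H^1_0$. The classical estimate therefore applies to $\tilde u_k$. Using Lemma \ref{comm} again, we find that the quantity $\Phi=(\lambda u,|\lambda|^{1/2}J^1u,J^2u,\nabla p)$ satisfies
\[
\|W_kZ^k\Phi\|_{L^2}\leq C\|W_kZ^kf\|_{L^2}+\|O_k(\Phi)\|_{L^2}.
\]
By induction all these norms are finite. We square, sum over $k\leq k_0$, absorb the last term by \eqref{small}, and let $k_0\to\infty$.
\end{proof}

\begin{lemma}\label{divcurl}
Let $u\in C^\infty(\overline\Om)$ be divergence free and tangent to $\pa\Om$, and let $1\leq n\leq5$. Then
\[
\|J^nu\|_m\leq C\|J^{n-1}\curl u\|_m+C\|u\|_{L^2}.
\]
The same holds, with the same $C$, if the sums defining the norms are restricted to $k\leq k_0$.
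\end{lemma}
\begin{proof}
Divergence free tangent fields satisfy $\|h\|_{H^n}\leq C\|\curl h\|_{H^{n-1}}+C\|h\|_{L^2}$, see \cite[Proposition 1.4]{FT}. We apply this to $\tilde u_k$, sum over $k\leq k_0$, and use Lemma \ref{comm} and \eqref{small}. This gives the truncated estimate with $\|u\|_m$ in place of $\|u\|_{L^2}$. Finally $W_k|Z^ku|\leq C\eta W_{k-1}|J^1Z^{k-1}u|$, so $\|u\|_m\leq\|u\|_{L^2}+C\eta\|J^1u\|_m$. The last term is absorbed.
\end{proof}

The linear part of \eqref{sg} is solved by the operator
\[
G(t)=\exp\bigl(-t\nu A(1+\al A)^{-1}\bigr)(1+\al A)^{-1}\PP.
\]
Besides $\|\D f\|_m$, we shall need the stronger norm
\[
\Lambda_m(f)=\Lambda_{m,\rho}(f)=\|f\|_m+\de\|\nabla f\|_m+\de\ep\|\nabla^2f\|_m.
\]

\begin{lemma}\label{prop}
For $0<t\leq1$ and $0<\kappa\leq1$,
\begin{gather*}
\|\D G(t)f\|_m+t^{\frac12}\Lambda_m(G(t)f)\ls\|f\|_m,\\
\|e^{-\kappa tA}\PP f\|_m+(\kappa t)^{\frac12}\|e^{-\kappa tA}\PP f\|_{m+1}\ls\|f\|_m.
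\end{gather*}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the boundary of $\Sigma\cap\{|\sigma|\geq1/t\}$, oriented upwards. By the spectral theorem,
\[
G(t)f=\frac1{2\pi i}\int_\Gamma e^{t\sigma}\,\lambda(\lambda+A)^{-1}\PP f\,\frac{d\sigma}\sigma,\qquad\text{where }\frac1\lambda=\al+\frac\nu\sigma.
\]
On $\Gamma$ we have $\lambda\in\Sigma$ and $|\lambda|(\al+\nu/|\sigma|)\leq C$. As $|\sigma|\geq1$, this gives $\ep^2|\lambda|\leq C$ and $\de^2|\lambda|\leq C|\sigma|$. By Lemma \ref{stokes}, the field $h=\lambda(\lambda+A)^{-1}\PP f$ satisfies $\|\nabla^jh\|_m\leq C|\lambda|^{j/2}\|f\|_m$ for $j\leq2$. Hence $\|\D h\|_m\leq C\|f\|_m$ and $\Lambda_m(h)\leq C|\sigma|^{1/2}\|f\|_m$. Integrating over $\Gamma$ proves the first estimate. The same computation with $(\al,\nu)$ replaced by $(0,\kappa)$, together with \eqref{shift}, proves the second.
\end{proof}

\subsection*{Bilinear estimates.}
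We define
\[
B(u,v)=u\cdot\nabla(v-\al\Delta v)-\al\sum_{j,l}\bigl(\pa_l^2v_j\nabla u_j-\pa_lu_j\nabla\pa_lv_j\bigr).
\]
The nonlinear term of \eqref{sg} equals $B(u,u)+\frac12\nabla(|u|^2-\al|\nabla u|^2)$.

Mixed norms are taken over $\Om_{r_0}$, first in $z$ and then in $y$. We set $\|h\|_*=\|h\|_{L^\infty_yL^2_z}+\|h\|_{L^\infty(\Om\setminus\Om_{r_0})}$. Then
\begin{equation}\label{sob}
\|[f]_m\|_{L^\infty_z}^2\ls\|[f]_m\|_{L^2_z}\|[J^1f]_m\|_{L^2_z},\qquad\|[f]_m\|_*\ls\|f\|_{m+2}.
\end{equation}
The first bound is the one-dimensional Sobolev inequality, since $|\nabla[f]_m|\leq C[J^1f]_m$ by Lemma \ref{comm}. For the second, we apply the embedding $H^2\subset L^\infty$ to each $Z^kf$, on $\pa\Om$ for fixed $z$ and on $\Om\setminus\Om_{r_0}$, and we recall that the weights do not depend on $y$. Together the two bounds give
\begin{equation}\label{infty}
\|[f]_m\|_{L^\infty}^2\ls\|f\|_{m+2}\|J^1f\|_{m+2}.
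\end{equation}
As $\ep\leq\de\leq1$, it follows that
\begin{equation}\label{mu}
\mu_m(f):=\|[f]_m\|_{L^\infty}+\ep\|[\nabla f]_m\|_{L^\infty}+\ep^{\frac32}\|[\nabla^2f]_m\|_*\ls\de^{-\frac12}\Lambda_{m+2}(f).
\end{equation}

\begin{lemma}\label{bil}
Let $u$ be divergence free and tangent to $\pa\Om$. Then
\begin{align}
\|B(u,v)\|_m&\ls\min\bigl(\mu_{m+1}(u)\|\D v\|_{m+1},\ \|\D u\|_{m+1}\mu_{m+1}(v)\bigr),&&m\leq11,\label{b1}\\
\|B(u,v)\|_m&\ls\mu_6(u)\|\D v\|_{m+1}+\|\D u\|_{m+1}\mu_6(v),&&m\leq10.\label{b2}
\end{align}
\end{lemma}
\begin{proof}
In $\Om_{r_0}$ we have $\pa_i=N_i\pa_z+\tau_i$, where $\tau_i$ is a combination of $Z_1,\dots,Z_d$ with analytic coefficients. Since $\dive u=0$ and $\pa_zN=0$, we have $\pa_z(u\cdot N)=\psi$ with $\psi=-\sum_i\tau_iu_i$. Consequently
\begin{equation}\label{hardy}
u\cdot\nabla=(\HH\psi)Z_0+\sum_iu_i\tau_i,\qquad\HH\psi(y,z)=\int_0^1\psi(y,sz)\,ds.
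\end{equation}
The operator $\HH$ commutes with the $Z_i$, and the weights are non-increasing in $z$. Hence $[\HH\psi]_m\leq\HH[\psi]_m\ls\HH[u]_{m+1}$. Moreover $\HH$ is bounded on $L^\infty_z$ and, by Hardy's inequality, on $L^2_z$.

The $i$-th component of the sum in the definition of $B$ consists of Jacobians
\[
\pa_lf\,\pa_ig-\pa_if\,\pa_lg=\pa_zf\,(N_l\tau_ig-N_i\tau_lg)+\tau_lf\,\pa_ig-\tau_if\,\pa_lg,
\]
with $f=\pa_lv_j$ and $g=u_j$. Thus, up to coefficients, $B(u,v)$ is a sum of products $PQ$ of three kinds:
\begin{enumerate}
\item[(a)] $P\in\{u,Zu,\HH\psi\}$ and $Q=Zv$;
\item[(b)] $P\in\{u,Zu,\HH\psi\}$ and $Q\in\{\al\nabla^2v,\al Z\nabla^2v\}$;
\item[(c)] $P=\ep\nabla u$ and $Q=\ep Z\nabla v$.
\end{enumerate}
Outside $\Om_{r_0}$ each $\pa_i$ is a combination of the $Z_j$, so the same list is valid there, without $\HH\psi$.

Let $5\leq m_1,m_2\leq11$. In all three cases
\[
\|[P]_{m_1}[Q]_{m_2}\|_{L^2}\leq\|[P]_{m_1}\|_{L^\infty}\|Q\|_{m_2}\ls\mu_{m_1+1}(u)\|\D v\|_{m_2+1}.
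\]
The left-hand side is also $\ls\|\D u\|_{m_1+1}\mu_{m_2+1}(v)$. In cases (a) and (c), and in case (b) outside $\Om_{r_0}$, it suffices to put $Q$ in $L^\infty$. In case (b) inside $\Om_{r_0}$ we use the first bound of \eqref{sob}:
\[
\|[P]_{m_1}\|_{L^2_yL^\infty_z}\ls\ep^{-\frac12}\|\D u\|_{m_1+1},\qquad\|[Q]_{m_2}\|_{L^\infty_yL^2_z}\ls\ep^{\frac12}\mu_{m_2+1}(v).
\]
Lemma \ref{prod} with $m'=m$ now gives \eqref{b1}, and with $m'=5$ it gives \eqref{b2}.
\end{proof}

\section{Construction of an approximate solution}

From now on constants may depend on $\ub_0$, $K$ and $r_1$. Vorticity equations are written for $d=3$. For $d=2$ the curl is a scalar and the stretching terms are absent.

\subsection*{Estimates for the Euler flow.}
Propagation of local analyticity up to the boundary goes back to \cite{LeB}; see also \cite{IKS} for conormal analyticity in the half-space. We include a proof of the version that we need.

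\begin{lemma}\label{eul}
There exist $T_1\in(0,1]$, $r_2>0$ and $C$ such that
\[
|Z^kJ^3\ub|+|Z^kJ^3\pa_t\ub|\leq C^{k+1}k!\qquad\text{on }[0,T_1]\times\Om_{r_2},\quad k\geq0.
\]
\end{lemma}
\begin{proof}
Choose $\rho_1$ and $\eta_1$ for which $\|J^5\ub_0\|_{10}<\infty$. We take $\rho=\rho_1-t\sup|\ub|$ and $\eta=\eta_1e^{-\gamma t}$, on a time interval where $\rho\geq\rho_1/2$ and $\eta\geq\eta_1/2$. Then $(\pa_t+\ub\cdot\nabla)W_k\leq-\gamma kW_k$. In this proof $\|\cdot\|$ is the norm $\|\cdot\|_{10}$ restricted to $k\leq k_0$. Lemma \ref{prod} remains valid with this restriction, and the constants below depend neither on $k_0$ nor on $\gamma$.

Let $f=J^4\curl\ub$ and $X=1+\|f\|$. Lemma \ref{divcurl} gives $\|J^5\ub\|\ls X$. The vorticity equation shows that $\pa_tf+\ub\cdot\nabla f=Q$, where $Q$ is bilinear in $J^3\ub$ and $J^5\ub$. By Lemma \ref{comm} and $H^2\subset L^\infty$ we have $\sum_{k\leq k_0}\|W_kZ^kJ^3\ub\|_{L^\infty}^2\ls X^2$. Hence $\|Q\|\ls X^2$.

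Let $L_ih=Z_i\cdot\nabla h-h\cdot\nabla Z_i$, so that $Z_i(h\cdot\nabla f)=(L_ih)\cdot\nabla f+h\cdot\nabla Z_if$. The commutator $\mathcal C_k=Z^k(\ub\cdot\nabla f)-\ub\cdot\nabla Z^kf$ is the sum, over $1\leq j\leq k$, of $\binom kj$ terms of the form $(L^j\ub)\cdot\nabla Z^{k-j}f$. The fields $W_jL^j\ub$ are tangent to $\pa\Om$, and every tangent field $h$ satisfies $|h\cdot\nabla\varphi|\leq C\|h\|_{W^{1,\infty}}|Z\varphi|$. Put
\[
a_j=\|W_jL^j\ub\|_{W^{1,\infty}},\qquad f_k=\|W_kZ^kf\|_{L^2}.
\]
Lemma \ref{comm} with $n=3$ gives $\sum_{j\leq k_0}a_j^2\ls X^2$. If $j+l=k+1$ and $j,l\geq1$, comparing exponents shows that $\theta_{k-10}\leq\theta_{j-10}\theta_{l-10}$. Therefore $\binom kjW_k\ls l(j^{-10}+l^{-10})W_jW_l$. Since $l\leq\sqrt{kl}$, Young's inequality yields
\[
\sum_kf_k\|W_k\mathcal C_k\|_{L^2}\ls\sum_k\sum_{j+l=k+1}(j^{-10}+l^{-10})\,a_j\sqrt l\,f_l\sqrt k\,f_k\ls X\sum_kkf_k^2.
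\]
The energy estimate for $W_kZ^kf$ thus reads
\[
\frac12\frac d{dt}\|f\|^2+(\gamma-C_1X)\sum_{k\leq k_0}kf_k^2\leq C_1X^3.
\]
Let $X_0$ bound $X(0)$ for all $k_0$, and choose $\gamma=C_1(X_0+1)$. Then $X\leq X_0+1$ on an interval $[0,T_1]$ independent of $k_0$.

Finally, $\pa_t\ub$ is divergence free and tangent to $\pa\Om$, and $J^3\curl\pa_t\ub$ is again bilinear in $J^3\ub$ and $J^5\ub$. So $\|J^4\pa_t\ub\|\ls X^2$ by Lemma \ref{divcurl}. We let $k_0\to\infty$ and apply \eqref{infty} with $m=8$.
\end{proof}

\subsection*{The corrector.}
Let $\phi\in C^\infty(\overline\Om)$ be positive in $\Om$ and equal to $z$ in $\Om_{r_0}$. We set
\begin{equation}\label{corr}
b=\sum_l\pa_l\Bigl(\phi e^{-\phi/\de}\bigl(\pa_l\phi\;\ub-\ub_l\nabla\phi\bigr)\Bigr).
\end{equation}
This field is divergence free and equals $\ub$ on $\pa\Om$. Away from the boundary, all its derivatives are exponentially small in $1/\de$.

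Let $h(\zeta)=\zeta e^{-\zeta}$. For $j\leq2$, the tensor $\de^j\nabla^jb$ is a sum of terms $\de^{j+1-i}h^{(i)}(\phi/\de)\,c\,J^3\ub$, where $i\leq j+1$ and $c$ is a coefficient. Cauchy's inequality for $s\mapsto h^{(i)}(e^sz/\de)$ in the disk $|s|\leq1/2$ gives
\[
\bigl|Z_0^k\bigl(h^{(i)}(z/\de)\bigr)\bigr|\leq C^{k+1}k!\,e^{-z/(4\de)}.
\]
By Lemma \ref{eul}, both $b$ and $\pa_tb$ satisfy bounds of the form \eqref{adm}, uniformly on $[0,T_1]$. In particular $\ub_0-b(0)$ is admissible.

Our approximate solution is
\[
u^a=\ub+g,\qquad g(t)=g_0+b(0)-b(t).
\]
It is divergence free, vanishes on $\pa\Om$ and equals $u_0$ at $t=0$. We set $r=\frac14\min(r_1,r_2)$ and only use radii $\rho\in[2r,4r]$. We also fix $\eta$ once and for all, so small that the series defining the norms of $J^2(g,\pa_tg)$ and $J^3(\ub,\pa_t\ub)$ converge geometrically. These functions are then continuous in time for these norms, and by \eqref{mu}
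\begin{equation}\label{gb}
\sum_{j\leq2}\de^j\|\nabla^j(g,\pa_tg)\|_{14}\ls\de^{\frac12},\qquad\mu_{12}(\ub)+\mu_{12}(u^a)\ls1.
\end{equation}
Consider the residual $R=(1-\al\Delta)\pa_tu^a-\nu\Delta u^a+B(u^a,u^a)+\nabla\bar p$. By \eqref{euler},
\begin{align*}
R={}&(1-\al\Delta)\pa_tg-\nu\Delta g+B(u^a,g)+B(g,\ub)\\
&-\al\Delta\pa_t\ub-\nu\Delta\ub+\bigl(B(\ub,\ub)-\ub\cdot\nabla\ub\bigr).
\end{align*}
The first line is estimated by \eqref{gb} and \eqref{b1}. The second is $O(\de^2)$ by Lemma \ref{eul}. Hence
\begin{equation}\label{res}
\|R\|_{11}\ls\de^{\frac12}.
\end{equation}

\section{Uniform existence and convergence}

This section is devoted to Theorem \ref{main}. We look for $u=u^a+v$, where
\begin{equation}\label{veq}
(1+\al A)\pa_tv+\nu Av=-\PP F,\qquad v(0)=0,
\end{equation}
and $F=R+B(u^a,v)+B(v,u^a)+B(v,v)$. Lemma \ref{bil} and the bounds \eqref{mu}, \eqref{gb}, \eqref{res} give
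\begin{equation}\label{F}
\|F\|_{m,\rho}\ls\de^{\frac12}+\bigl(1+\de^{-\frac12}\Lambda_{8,\rho}(v)\bigr)\|\D v\|_{m+1,\rho},\qquad m\leq10.
\end{equation}

\subsection*{A regularized problem.}
For $\kappa\in(0,1]$ we replace $\pa_t$ by $\pa_t+\kappa A$ in \eqref{veq}. In other words, we solve
\begin{equation}\label{duh}
v(t)=-\int_0^tG(t-s)e^{-\kappa(t-s)A}\PP F(s)\,ds.
\end{equation}
Let $Y_\rho$ be the Banach space of those $v$ in the domain of $A$ for which $\|J^2v\|_{11,\rho}<\infty$. By Lemma \ref{bil}, $F$ is a continuous quadratic polynomial of $v\in Y_\rho$ for the norm $\|\cdot\|_{10,\rho}$. By Lemma \ref{prop},
\[
\|G(t)e^{-\kappa tA}\PP f\|_{Y_\rho}\ls\al^{-1}(\kappa t)^{-\frac12}\|f\|_{10,\rho}.
\]
The contraction principle therefore gives a unique solution $v\in C(I_\rho;Y_\rho)$ on a maximal interval $I_\rho$, which is open in $[0,T_1]$. The intervals $I_\rho$ shrink as $\rho$ grows, and the corresponding solutions agree. From \eqref{F} and Gronwall's lemma with an integrable kernel we get a continuation criterion:
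\begin{equation}\label{cont}
\begin{gathered}
\text{if }[0,t)\subset I_\rho\text{ and }\Lambda_{8,\rho}(v)\leq\de^{\frac12}\text{ on }[0,t),\\
\text{then }t\in I_\rho\text{ and }\|v\|_{Y_\rho}\leq C_{\al,\kappa}\text{ on }[0,t].
\end{gathered}
\end{equation}
The constant $C_{\al,\kappa}$ does not depend on $\rho$.

Let $\rho(t)=4r-\gamma t$ and $T\leq\min(T_1,r/\gamma)$, where $\gamma\geq1$ and $T$ will be chosen below. We assume that, for some $t_1\leq T$,
\begin{equation}\label{boot}
t\in I_{\rho(t)}\quad\text{and}\quad\Lambda_{8,\rho(t)}(v(t))\leq\de^{\frac12}\qquad\text{for all }t\in[0,t_1].
\end{equation}
We shall prove that the bound then holds with $\frac12\de^{1/2}$. By \eqref{cont}, the quantity
\[
M=\sup\bigl\{(\rho(t)-\rho)^{\frac14}\|\D v(t)\|_{10,\rho}:\ 0\leq t\leq t_1,\ 2r\leq\rho<\rho(t)\bigr\}
\]
is finite. The constants in the next two subsections are independent of $\kappa$, $\gamma$, $T$ and $t_1$.

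\subsection*{Interior estimates.}
Let $\Om'=\{z>r/2\}$ and $\Sh=\{r/2\leq z\leq r\}$. Let $\chi\in C_c^\infty(\Om')$ be equal to $1$ for $z\geq r$. For $\rho=2r$ every weight $W_k$ is bounded from below on $\Sh$. Since $\rho(t)\geq3r$, we deduce that for every $n$
\begin{equation}\label{shell}
\|v\|_{C^n(\Sh)}\leq C_n\min(1,M),\qquad\|v\|_{H^8(\Om')}\ls1.
\end{equation}
We set
\[
\omega=\curl v,\qquad q=(1-\al\Delta)\omega,\qquad\xi=\chi q,\qquad S=\|\xi\|_{H^{10}(\R^d)}.
\]
Up to terms supported in $\Sh$, the compactly supported field $(1-\al\Delta)(\chi v)$ has curl $\xi$ and divergence zero. Its $H^{11}$ norm is therefore $\ls S+M$. Using the Fourier transform and \eqref{shell}, we obtain
\begin{equation}\label{ell}
\|\D v\|_{H^{11}(\Om')}\ls S+M.
\end{equation}

Let $u=u^a+v$ and $q^a=\curl(u^a-\al\Delta u^a)$. The curl of the regularized equation is
\[
\pa_tq-\kappa\Delta q-\nu\Delta\omega+u\cdot\nabla q-q\cdot\nabla u=-\curl R-v\cdot\nabla q^a+q^a\cdot\nabla v.
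\]
We multiply it by $\chi$ and use the following identity in $\R^d$:
\[
\chi\Delta\omega=(1-\al\Delta)^{-1}\bigl(\Delta\xi-[\Delta,\chi]\omega\bigr).
\]
This leads to
\begin{equation}\label{xi}
\pa_t\xi-\kappa\Delta\xi-\nu\Delta(1-\al\Delta)^{-1}\xi+u\cdot\nabla\xi-\xi\cdot\nabla u=f,
\end{equation}
where
\begin{align*}
f={}&-\chi(\curl R+v\cdot\nabla q^a-q^a\cdot\nabla v)\\
&+(u\cdot\nabla\chi)q-\kappa[\Delta,\chi]q-\nu(1-\al\Delta)^{-1}[\Delta,\chi]\omega.
\end{align*}
The field $u^a$ is bounded in $H^{14}(\Om')$. Thus \eqref{res}, \eqref{shell} and \eqref{ell} give $\|f\|_{H^{10}}\ls\de^{1/2}+S+M$.

We know that $\xi\in C([0,t_1];H^{10})$. Since $\kappa>0$, the regularity of the heat equation gives $\xi\in L^2(0,t_1;H^{11})$ and $\pa_t\xi\in L^2(0,t_1;H^9)$. We may therefore take the $H^{10}$ scalar product of \eqref{xi} with $\xi$. The terms containing $\kappa$ and $\nu$ on the left are non-negative. By the usual product and commutator estimates, the two terms containing $u$ contribute at most
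\[
C\bigl(\|u\|_{W^{1,\infty}(\Om')}S+\|u\|_{H^{11}(\Om')}\|\xi\|_{W^{1,\infty}}\bigr)S.
\]
This is $\ls(S+M)S$, because $\|u\|_{W^{1,\infty}(\Om')}\ls1$, $\|u\|_{H^{11}(\Om')}\ls1+S+M$ and $\|\xi\|_{W^{1,\infty}}\ls\min(1,S)$. As $S(0)=0$ and $t_1\leq1$, Gronwall's lemma and \eqref{ell} yield
\begin{equation}\label{int}
\|\D v\|_{H^{11}(\Om')}\ls\de^{\frac12}+M\qquad\text{on }[0,t_1].
\end{equation}

\subsection*{Analytic estimates.}
For $2r\leq\rho<\rho'\leq4r$ we have
\begin{equation}\label{cauchy}
\|f\|_{11,\rho}\ls\frac{\|f\|_{10,\rho'}}{\rho'-\rho}+\|f\|_{H^{11}(\Om')}.
\end{equation}
Indeed, for $k\leq10$ the two weights are comparable. For $k\geq12$ we use
\[
(k-5)(\rho'-\rho)(\rho-z)_+^{k-6}\leq(\rho'-z)_+^{k-5}.
\]
The term $k=11$ is controlled by $\|f\|_{10,\rho'}$ on $\Om_r$ and by the Sobolev norm elsewhere.

Let $t\leq t_1$ and $2r\leq\rho<\rho(t)$. We estimate \eqref{duh} by Lemma \ref{prop} and \eqref{F}. We then use \eqref{cauchy} with $\rho'=\frac12(\rho+\rho(s))$, and \eqref{int}. Since $\rho(s)-\rho\leq1$, this gives
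\begin{align*}
\|\D v(t)\|_{10,\rho}&\leq C_2\int_0^t\bigl(\de^{\frac12}+M(\rho(s)-\rho)^{-\frac54}\bigr)\,ds\\
&\leq C_2T\de^{\frac12}+\frac{4C_2}\gamma M(\rho(t)-\rho)^{-\frac14}.
\end{align*}
We choose $\gamma=\max(1,8C_2)$ and conclude that
\begin{equation}\label{M}
M\leq2C_2T\de^{\frac12}.
\end{equation}
Next, for $s<t$ we have $\|\D v(s)\|_{9,\rho(t)}\leq M(t-s)^{-1/4}$. So Lemma \ref{prop} and \eqref{F} with $m=8$ give
\[
\Lambda_{8,\rho(t)}(v(t))\leq C\int_0^t(t-s)^{-\frac12}\bigl(\de^{\frac12}+M(t-s)^{-\frac14}\bigr)\,ds\leq C_3T^{\frac12}\de^{\frac12}.
\]
We fix $T=\min(T_1,r/\gamma,(2C_3)^{-2})$. This time is independent of $\al$, $\nu$ and $\kappa$, and the bound in \eqref{boot} holds with $\frac12\de^{1/2}$.

Let $t^*$ be the supremum of the times $t_1\leq T$ for which \eqref{boot} holds, and let $\rho^*=\rho(t^*)$. Then $\Lambda_{8,\rho^*}(v)\leq\frac12\de^{1/2}$ on $[0,t^*)$, so $t^*\in I_{\rho^*}$ by \eqref{cont}. The solution is continuous in $Y_{\rho^*}$, and $\rho(t)\leq\rho^*$ for $t\geq t^*$. Hence \eqref{boot} holds up to $t^*$, and beyond $t^*$ if $t^*<T$. It follows that \eqref{boot} holds with $t_1=T$. Together with \eqref{M}, this shows that
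\begin{equation}\label{final}
\|\D v\|_{10,2r}+\Lambda_{8,2r}(v)+\|F\|_{8,2r}\ls\de^{\frac12}\qquad\text{on }[0,T].
\end{equation}

\subsection*{$H^3$ estimates and conclusion.}
We let $\kappa\to0$ with $\al$ and $\nu$ fixed. By \eqref{final} and the equation, $v$ is bounded in $L^\infty(0,T;H^2\cap H^8_{loc})$ and $\pa_tv$ is bounded in $L^\infty(0,T;L^2)$. A subsequence converges in $C([0,T];H^1_0\cap H^7_{loc})$. Testing against compactly supported divergence free fields, we see that the limit solves \eqref{veq}. It satisfies \eqref{final} by weak lower semicontinuity. Thus $u=u^a+v$ solves \eqref{sg}-\eqref{bc}, and by \eqref{gb} and \eqref{mu}
\begin{equation}\label{diff}
\Lambda_{8,2r}(u-\ub)\ls\de^{\frac12},\qquad\|u\|_{L^\infty}+\ep\|\nabla u\|_{L^\infty}\ls1.
\end{equation}
This contains \eqref{unif} and the upper bound in \eqref{rate}. The lower bound follows from the trace inequality, since $u$ vanishes on the boundary:
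\[
\|\ub\|_{L^2(\pa\Om)}^2\leq C\|u-\ub\|_{L^2}\|u-\ub\|_{H^1}\ls\de^{-\frac12}\|u-\ub\|_{L^2}.
\]

For the $H^3$ bound, which need not be uniform, we argue as in \cite[Section 3]{Bus}. The function $Q=\curl(u-\al\Delta u)$ is $C^1$ in $[0,T]\times\Om$ and solves the damped transport equation
\[
\pa_tQ+u\cdot\nabla Q+\frac\nu\al Q=Q\cdot\nabla u+\frac\nu\al\curl u.
\]
By \eqref{diff} the field $u$ is Lipschitz, and its flow preserves $\Om$ and the Lebesgue measure. Since $Q(0)\in L^2$, integration along the flow gives $Q\in L^\infty(0,T;L^2)$. Now $Au$ is divergence free, tangent to $\pa\Om$ and bounded in $L^2$, and $\al\curl Au=Q-\curl u$. By \cite[Proposition 1.4]{FT}, $Au$ is bounded in $H^1$. The regularity of the Stokes operator then gives $u\in L^\infty(0,T;H^3)$.

Uniqueness is classical. The difference $h=u_1-u_2$ of two $H^3$ solutions satisfies
\[
\frac12\frac d{dt}\bigl(\|h\|_{L^2}^2+\al\|\nabla h\|_{L^2}^2\bigr)\leq\Bigl|\int_\Om(h-\al\Delta h)\cdot(h\cdot\nabla u_2-u_2\cdot\nabla h)\Bigr|.
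\]
After integration by parts, the right-hand side is at most $C\|u_2\|_{H^3}\|h\|_{H^1}^2$, so $h=0$. Theorem \ref{main} is proved.

\section{The boundary layer}

We now prove Theorem \ref{layer}.

\subsection*{Compactness.}
The operator $\nu A(1+\al A)^{-1}$ is self-adjoint and non-negative. We apply $(1+\al A)^{-1}$ to \eqref{veq} and multiply by $\pa_tv$ to get
\[
\|\pa_tv\|_{L^2(0,T;L^2)}\leq\|F\|_{L^2(0,T;L^2)}\ls\de^{\frac12}.
\]
Let $U^\de(t,y,\zeta)=(u-\ub)(t,y,\de\zeta)$ for $0<\zeta<r/\de$. Rescaling this bound, \eqref{gb} and \eqref{diff}, we find
\[
\|\pa_tU^\de\|_{L^2(0,T;L^2)}\leq C,\qquad\sup_{[0,T]}\Bigl\|Z^k\Bigl(U^\de,\pa_\zeta U^\de,\frac\ep\de\pa_\zeta^2U^\de\Bigr)\Bigr\|_{L^2}\leq C^{k+1}k!.
\]
By the Sobolev inequalities and Ascoli's theorem, there is a subsequence along which $Z^kU^\de\to Z^kU$ for every $k$, locally uniformly on $[0,T]\times\pa\Om\times[0,\infty)$. The limit belongs to $C([0,T];L^2)$, satisfies \eqref{class}, and $U(0)=U_0$. Moreover
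\[
|U^\de(t,y,\zeta)|^2\leq\frac C\zeta\int_{\zeta/2}^\zeta\bigl(|U^\de|^2+|Z_0U^\de|^2\bigr)\,d\zeta'\leq\frac C\zeta,
\]
and $U$ obeys the same bound. Finally, $|u-\ub|\ls\de^{1/2}$ outside $\Om_r$ by \eqref{diff}. This proves the uniform convergences of the theorem along the subsequence.

\subsection*{The limit equation.}
We integrate \eqref{veq} in time. For some function $\Pi(t)$ we obtain
\[
-\Delta\Bigl(\nu\int_0^tv\,ds\Bigr)+\nabla\Pi=-(1-\al\Delta)v(t)-\int_0^tF\,ds.
\]
Lemma \ref{stokes} with $\lambda=0$ and \eqref{final} give $\|\nabla\Pi\|_{8,2r}\ls\de^{1/2}$. By \eqref{infty},
\begin{equation}\label{press}
\|Z\Pi\|_{L^\infty}\ls\|J^1Z\Pi\|_{7,2r}\ls\|\nabla\Pi\|_{8,2r}\to0.
\end{equation}
In view of the definition of $R$, the equation for $u$ reads
\[
(1-\al\Delta)\pa_tu-\nu\Delta u+B(u,u)+\nabla\bar p+\pa_t\nabla\Pi=0.
\]
We take its component orthogonal to $N(y)$ and write it in the variables $(y,\zeta)$.

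On compact subsets of $\{\zeta>0\}$, the function $u(t,y,\de\zeta)$ converges to $V=\ub|_{\pa\Om}+U$ together with all its space derivatives. The operators $\de\nabla$, $(\tau_i)$, $\al\Delta$ and $\nu\Delta$ converge to $N\pa_\zeta$, $\nabla_y$, $\beta\pa_\zeta^2$ and $(1-\beta)\pa_\zeta^2$ respectively. As in \eqref{hardy},
\[
\de^{-1}(u\cdot N)(t,y,\de\zeta)=-\int_0^\zeta\sum_i(\tau_iu_i)(t,y,\de\zeta')\,d\zeta'.
\]
The right-hand side is locally bounded, so $V\cdot N=0$. It therefore converges to $w$, and $u\cdot\nabla$ converges to $V\cdot\nabla_y+w\pa_\zeta$. By \eqref{press}, the tangential part of $\pa_t\nabla\Pi$ tends to zero in the sense of distributions. We obtain the equation in \eqref{bl}. The conditions at $\zeta=0$ and $\zeta=\infty$ follow from the uniform convergence.

\subsection*{Uniqueness of the profile.}
In this last step constants may depend on $\beta$. Let $\tilde U$ be the difference of two profiles as in the theorem, and set $\Theta=(\tilde U,\beta\pa_\zeta\tilde U,\beta\pa_\zeta^2\tilde U)$. The function $\tilde U$ vanishes for $t=0$ and for $\zeta=0$, and
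\[
(1-\beta\pa_\zeta^2)\pa_t\tilde U-(1-\beta)\pa_\zeta^2\tilde U=f,
\]
where $f$ is the difference of the nonlinear terms.

We have $w\pa_\zeta=-(\HH\dive_yV)Z_0$, so these terms are of the kinds (a), (b), (c) listed in the proof of Lemma \ref{bil}. By \eqref{class}, each of the two solutions satisfies $Z^k(V,\beta\pa_\zeta V)\in L^\infty$ and $\beta Z^k\pa_\zeta^2V\in L^\infty_yL^2_\zeta$. The H\"older and Hardy inequalities used in that proof therefore give $\|f\|_{L^2}\leq C\|(\Theta,Z\Theta)\|_{L^2}$. Solving the equation by the sine transform in $\zeta$, we get
\begin{equation}\label{osg}
\|\Theta(t)\|_{L^2}\leq C\int_0^t\|f\|_{L^2}\,ds\leq C\int_0^t\|\mathcal A^{\frac12}\Theta\|_{L^2}\,ds,
\end{equation}
where $\mathcal A=1-\sum_{i=1}^dZ_i^2-(Z_0+\frac12)^2$. The change of variable $s=\log\zeta$ shows that $\mathcal A$ is unitarily equivalent to $1-\Delta$ on $\pa\Om\times\R$.

By \eqref{class}, $\|\mathcal A^k\Theta\|_{L^2}\leq C^{2k+1}(2k)!$. Hence $\|\exp(2c\mathcal A^{1/2})\Theta\|_{L^2}\leq C$ for some $c>0$. Splitting the spectrum gives $\|\mathcal A^{1/2}\Theta\|_{L^2}\leq L\|\Theta\|_{L^2}+Ce^{-cL}$ for all $L>0$, and so
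\[
\|\mathcal A^{\frac12}\Theta\|_{L^2}\leq C\|\Theta\|_{L^2}\log\bigl(e+\|\Theta\|_{L^2}^{-1}\bigr).
\]
Osgood's lemma applied to \eqref{osg} gives $\Theta=0$. The profile is thus unique, and the whole sequence converges. Theorem \ref{layer} is proved.

\end{document}
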